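\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsfonts,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\bbG{{\mathbb G}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\KS}{KS}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Maps}{Maps}
\DeclareMathOperator{\rank}{rank}
\newcommand{\sep}{\mathrm{sep}}

\begin{document}
\title[The index of inertia in Igusa's theorem]{The index of inertia in Igusa's theorem for abelian varieties and K3 surfaces}
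\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider an ordinary abelian surface over $\F_q((t))$ that degenerates to an extension of a supersingular elliptic curve by $\bbG_m$. Bhatnagar proved that inertia has finite index in its $p$-adic monodromy group. We list exactly the indices that occur, in terms of the valuation $h$ of the Hasse invariant. The sharp bound is $ph/(p-1)$, and it also holds for K3 surfaces with type II supersingular reduction. In every dimension, we bound the contribution of the degeneration to the index by a polynomial in $h$. The index itself has no bound in terms of $h$ once the abelian part of the reduction has dimension at least two. The reason is that inertia modulo $p^n$ controls Frobenius only modulo about $p^{n/2}$, and we prove that the exponent $1/2$ is exact.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
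Fix a finite field $k=\F_q$ of characteristic $p$, and put $R=k[[t]]$ and $K=k((t))$. Let $v$ be the valuation with $v(t)=1$. We write $G=\Gal(K^{\sep}/K)$, and $I$ for its inertia subgroup. For an ordinary abelian variety $A$ of dimension $g$ over $K$, the Tate module $T(A)=\varprojlim A[p^n](\overline K)$ gives the monodromy representation
$$\rho_A:G\rightarrow \GL_g(\Z_p).$$
This paper is about the index
$$f(A)=[\rho_A(G):\rho_A(I)].$$
It is the degree over $k$ of the residue field $k_A$ of the extension of $K$ cut out by $\rho_A$.

Igusa \cite{igusa} showed that $f(A)$ is finite when $A$ is an elliptic curve with supersingular reduction. Gross \cite{gross} and Chai \cite{chai} studied the ramification for one dimensional formal groups, and Chai asked what happens for abelian varieties of higher dimension. Bhatnagar \cite[Theorems 1.2 and 1.3]{B24} treated abelian surfaces and K3 surfaces with bad reduction. In the totally degenerate case the representation is trivial. Otherwise the reduction involves an elliptic curve. Inertia is unipotent if this curve is ordinary, and has finite index if it is supersingular. More recently, Bhatnagar \cite[Corollary 1.5 and Theorem 1.8]{B26} proved that $f(A)$ is finite in every dimension when the abelian part of the reduction is supersingular. The mixed characteristic analogue for good reduction is due to Kisin, Lam, Shankar and Srinivasan \cite{KLSS}, who used it to show that reductions of Hecke orbits are finite.

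The theorems of \cite{B24} and \cite{B26} give no bound on the index. For an elliptic curve, Igusa's theorem shows that it divides the valuation of the Hasse invariant. This suggests the following question.

\begin{quest}\label{question}
Let $A$ be ordinary and semi-stable, and suppose that the abelian part of its reduction is supersingular. Is $f(A)$ bounded in terms of $p$, $g$ and the valuation of the Hasse invariant? Which values does it take?
\end{quest}

We show that there is a bound precisely when the abelian part has dimension at most one, and in that case we find all the values.

\subsubsection{Main results}
Suppose that $A$ has \emph{split} semi-stable reduction, meaning that the torus in its reduction is split. Then $A$ is uniformised by an extension of an abelian variety $B$ with good reduction by $\bbG_m^r$. We call $B$ the \emph{abelian part} of $A$ and $r$ the \emph{toric rank}. We also write $B$ for the abelian scheme over $R$, and $B_0$ for its special fibre. Let $h(B)$ be the valuation of its Hasse invariant, that is, of the determinant of the Verschiebung $V:B^{(p)}\to B$ on Lie algebras.

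Given an integer $h\geq1$, let $p^s$ be the largest power of $p$ dividing $h$, and put
$$S(h)=\{\text{positive divisors of } p^s\gcd(h,p-1)\}\ \cup\ \begin{cases}\{p^{s+1}\}&\text{if } (p-1)\mid h,\\ \emptyset&\text{otherwise.}\end{cases}$$

\begin{thm}[The exact list of indices]\label{thmA}
Let $A$ be an ordinary abelian variety over $K$ with split semi-stable reduction. Suppose that its abelian part is isogenous to a power of an elliptic curve $E$, and put $h=h(E)$.
\begin{enumerate}
\item If $E_0$ is ordinary, then $\rho_A$ is unramified.
\item If $E_0$ is supersingular, then $f(A)\in S(h)$. In particular
$$f(A)\leq \frac{p}{p-1}\,h.$$
\item Conversely, fix a supersingular $E_0$ over $k$ and integers $h,r\geq1$. Every element of $S(h)$ equals $f(A)$ for some principally polarised $A$ of toric rank $r$ whose abelian part is an elliptic curve $E$ with reduction $E_0$ and $h(E)=h$.
\end{enumerate}
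\end{thm}

For abelian surfaces, this replaces ``unipotent'' and ``finite index'' in \cite[Theorem 1.2]{B24} by optimal statements. The bound in (2) is attained whenever $h=(p-1)p^s$. Part (1) is easy and is included for completeness. It reflects the known fact that the Igusa tower is \'etale over the ordinary locus of the toroidal compactification \cite[Chapter V]{FC}. In Proposition \ref{image} we also compute the groups $\rho_A(G)$ and $\rho_A(I)$ when $B=E$, exactly if $(p-1)\nmid h$ and up to an explicit error otherwise.

Next, let $X$ be an ordinary $K$-point of an orthogonal Shimura variety of signature $(n,2)$ as in \cite{B24}, for instance a polarised K3 surface. The middle slope part of its crystal gives a representation $\rho_X:G\to\SO_n(\Z_p)$, and we put $f(X)=[\rho_X(G):\rho_X(I)]$. If $X$ has type II reduction, then the abelian part of its Kuga-Satake variety $\KS(X)$ is isogenous to a power of an elliptic curve $E$ \cite[Corollary 8.3]{B24}. We take $K$ large enough that $\KS(X)$ and this isogeny are defined over $K$ and that the reduction is split semi-stable.

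\begin{thm}[K3 surfaces]\label{thmK3}
If $X$ has type II ordinary reduction, then $\rho_X$ is unramified. If $X$ has type II supersingular reduction and $h=h(E)$, then $f(X)\in S(h)$. In particular $f(X)\leq ph/(p-1)$, independently of $n$.
\end{thm}

For a general abelian part, the degeneration still contributes a bounded amount. The bound depends neither on $q$ nor on the toric rank, and there is no hypothesis on the Newton polygon of $B_0$.

\begin{thm}[Bad reduction in every dimension]\label{thmB}
Let $A$ be an ordinary abelian variety over $K$ with split semi-stable reduction. Let $B$ be its abelian part, of dimension $b\geq1$, and put $h=h(B)$. If $B_0$ has positive $p$-rank, then $k_A=k_B$. If $B_0$ has $p$-rank zero, then $[k_A:k_B]$ is a power of $p$ and
$$[k_A:k_B]\leq (2pbh)^{b^3}.$$
\end{thm}

This reduces the first half of Question \ref{question} to the case of good reduction. There the answer is negative.

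\begin{thm}[No uniform bound]\label{thmC}
Let $b\geq2$ and $r\geq0$. For every $m\geq1$ there is a principally polarised ordinary abelian variety $A$ over $K$ with split semi-stable reduction of toric rank $r$, whose abelian part $B$ has dimension $b$ and supersingular reduction, such that
$$h(B)=b\qquad\text{and}\qquad f(A)=p^m.$$
\end{thm}

The basic example is a product of two universal deformations of one supersingular elliptic curve. Their characters agree modulo $p^{2m}$ on $I$, but only modulo $p^m$ on $G$. Our last result shows that, in any dimension, this loss of half the precision is the worst that can happen to a map commuting with inertia. Its hypothesis on $B_0$ holds for every supersingular abelian variety after a finite extension of $k$.

\begin{thm}[Half precision]\label{thmD}
Let $B$ be an ordinary abelian variety of dimension $b\geq1$ over $K$ with good reduction, such that the Frobenius endomorphism of $B_0$ is an integer. Put $c=\lfloor\log_p 3h(B)\rfloor$ and $C=(b+1)(c+6)$. For $n\geq2C$, every endomorphism of $T(B)/p^n$ that commutes with $I$ commutes with $G$ modulo $p^{\lfloor n/2\rfloor-C}$.

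For $b\geq2$, the term $n/2$ cannot be replaced by $\kappa n$ with $\kappa>1/2$, whatever constant $C(p,b,h(B))$ is allowed.
\end{thm}

Our proofs do not use the finiteness theorem of \cite{B26}, and they do not reprove it for a general $B$ of dimension at least two. We do not claim that the exponent $b^3$ or the constant $C$ is optimal.

\subsubsection{Strategy of the proofs}
As in \cite{B24}, Raynaud's uniformisation presents $T(A)$ as an extension of a trivial representation by $T(B)$. The group $\Gal(k_A/k_B)$ is then a subquotient of $T(B)^r$ with trivial Galois action. For an elliptic curve, Igusa's theorem bounds such subquotients, and Lang's theorem provides the extremal example. In general we pass to a finite flat model of the subquotient and show that a bounded power of Frobenius kills its special fibre.

Theorem \ref{thmC} comes from comparing two heights. The character of an ordinary elliptic curve modulo $p^{2m}$ depends only on the kernel of $F^{2m}$. On a supersingular fibre this kernel is just the $p^m$-torsion. Thus a twist by an unramified character that is trivial modulo $p^m$ changes the kernel generically, but does not change its special fibre. We then correct the formal group law in high degrees to restore the whole special fibre. Unramified twists of $p$-divisible groups are also used in \cite{KLSS}, for a different purpose.

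\subsubsection{Organisation of the paper}
Section \ref{secRaynaud} describes $\rho_A$ by Kummer classes. Theorems \ref{thmA}, \ref{thmB}, \ref{thmC} and \ref{thmD} are proved in Sections \ref{secElliptic}, \ref{secGeneral}, \ref{secUnbounded} and \ref{secHalf} respectively. Section \ref{secK3} treats K3 surfaces and reductions of Hecke orbits.

\section{Raynaud's uniformisation and Kummer classes}\label{secRaynaud}
Let $A$ be ordinary with split semi-stable reduction. By Raynaud's theorem \cite[Theorem 1.2]{BL}, there are an extension $0\to\bbG_m^r\to Z\to B\to0$ and a lattice $M\simeq\Z^r$ in $Z(K)$ such that $A(\overline K)=Z(\overline K)/M$ as Galois modules. Let
$$\lambda:M\rightarrow B(K)=B(R)$$
be the projection, and put $M_p=M\otimes\Z_p$. Counting $p$-torsion points shows that $B$ is ordinary over $K$. Hence $V^n:B^{(p^n)}\to B$ is \'etale over $K$.

The Frobenius $F^n$ is bijective on $\overline K$-points and $V^nF^n=p^n$. We use it to identify $T(B)/p^n$ with $(\ker V^n)(K^{\sep})$. Reduction from level $n$ to level $j$ is then induced by $V^{n-j}$. The following description is standard; see \cite{ulmer} for descent along $V$ on elliptic curves.

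\begin{lem}\label{kummer}
There is an exact sequence of $G$-modules $0\to T(B)\to T(A)\to M_p\to0$. For $\ell\in M$, the fibre of $T(A)/p^n\to M/p^n$ over $\ell$ is isomorphic to the $T(B)/p^n$-torsor $(V^n)^{-1}(\lambda(\ell))$.
\end{lem}
\begin{proof}
The map $z\mapsto p^nz$ induces $A[p^n](\overline K)\to M/p^n$, with fibre $\{z\in Z(\overline K):p^nz=\ell\}$ over $\ell$. The map $Z(\overline K)\to B(\overline K)$ is surjective and its kernel $(\overline K^{\times})^r$ is uniquely $p$-divisible. So this fibre maps bijectively to $\{y\in B(\overline K):p^ny=\lambda(\ell)\}$. Now apply $F^n$, and pass to the limit to get the exact sequence.
\end{proof}

\begin{cor}\label{ordinary}
If $B_0$ is ordinary, then $\rho_A$ is unramified.
\end{cor}
\begin{proof}
In this case $V^n$ is finite \'etale over $R$, so inertia acts trivially on each fibre in Lemma \ref{kummer}.
\end{proof}

Let $U$ be the kernel of $\rho_A(G)\to\rho_B(G)$. The map $\gamma\mapsto\gamma-1$ identifies $U$ with a closed subgroup, hence a $\Z_p$-submodule, of $\Hom(M_p,T(B))\simeq T(B)^r$. Conjugation corresponds to the natural action of $G$.

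\begin{lem}\label{relative}
The group $\Gal(k_A/k_B)$ is a procyclic quotient of $U$ on which $G$ acts trivially.
\end{lem}
\begin{proof}
It is the kernel of $\rho_A(G)/\rho_A(I)\to\rho_B(G)/\rho_B(I)$, which is the image of $U$. The group $\rho_A(G)/\rho_A(I)$ is procyclic, so conjugation acts trivially on it.
\end{proof}

\section{The index when the abelian part is elliptic}\label{secElliptic}
We use Igusa's theorem in the following form; see \cite{igusa}, \cite[Theorem 4.3]{katz} and \cite[Chapter 12]{KM}.

\begin{thm}[Igusa]\label{igusa}
Let $E_0$ be a supersingular elliptic curve over $k$, and let $\mathcal E$ be its universal deformation over $k[[u]]$. The Hasse invariant of $\mathcal E$ has a simple zero, and the character $\chi_0$ of $T(\mathcal E)$ maps the inertia group of $k((u))$ onto $\Z_p^\times$.
\end{thm}

\subsection{The upper bound}
Theorem \ref{thmA}(1) is Corollary \ref{ordinary}. Assume from now on that $E_0$ is supersingular, and write $\chi=\rho_E$.

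\begin{proof}[Proof of Theorem \ref{thmA}(2)]
The curve $E$ is the pullback of $\mathcal E$ along a map $k[[u]]\to R$ with $v(u)=h$. So $K$ is a totally ramified extension of $k((u))$ of degree $h$. The index of $I$ in the inertia group of $k((u))$ is the separable degree of this extension. Therefore
\begin{equation}\label{divides}
[\Z_p^\times:\chi(I)]\ \text{ divides }\ p^s\gcd(h,p-1).
\end{equation}
Let $p^a\Z_p$ be the ideal generated by the elements $\chi(\sigma)-1$ for $\sigma\in G$. The group $G$ acts on $T(B)$, and hence on $U$, by the scalar $\chi$. By Lemma \ref{relative}, $[k_A:k_B]$ divides $p^a$. Since $k_B=k_E$, we see that $f(A)$ divides $p^af(E)$.

If $a=0$, then $f(A)=f(E)$ lies in $S(h)$ by \eqref{divides}. If $a\geq1$, then $\chi(G)\subset1+p^a\Z_p$. Hence $f(E)$ is a power of $p$, and $(p-1)p^{a-1}f(E)$ divides $[\Z_p^\times:\chi(I)]$. By \eqref{divides}, $p-1$ divides $h$ and $p^af(E)$ divides $p^{s+1}$. Again $f(A)\in S(h)$.
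\end{proof}

\subsection{Every allowed index occurs}
\begin{proof}[Proof of Theorem \ref{thmA}(3)]
Let $G_0$ and $I_0$ be the Galois and inertia groups of $k((u))$. Let $J\subset I_0$ be an open subgroup of index $h$ that is normal in $G_0$, and let $z\in\Z_p^\times$. By Theorem \ref{igusa}, there is a Frobenius lift $\tau\in G_0$ with $\chi_0(\tau)=z$. The closed subgroup generated by $\tau$ maps isomorphically onto $G_0/I_0=\widehat\Z$. So the fixed field of $J$ and $\tau$ is totally ramified of degree $h$, with inertia group $J$. We identify this field with $K$ and let $E$ be the pullback of $\mathcal E$. Then $h(E)=h$, and $f(E)$ is the order of $z$ in $\Z_p^\times/\chi_0(J)$.

Write $h=p^sh'$, and let $J'$ be the kernel of the tame character $I_0\to\mu_{h'}$. Then $\chi_0(J')=(\Z_p^{\times})^{h'}$, which has index $\gcd(h,p-1)$.

First take $J=J'\cap\chi_0^{-1}(W)$, where $W\subset\Z_p^\times$ is an open subgroup with quotient $\Z/p^s$. Then $\Z_p^\times/\chi_0(J)$ is cyclic of order $p^s\gcd(h,p-1)$. As $z$ varies, $f(E)$ runs through all divisors of this number. A Tate curve has trivial monodromy, so we take for $A$ the product of $E$ and $r$ Tate curves.

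Now suppose that $p-1$ divides $h$, and put $n=s+1$. Take $J=J'\cap\chi_0^{-1}(1+p^n\Z_p)$ and $z=1$. Since $\chi_0(J')=1+p\Z_p$, the index of $J$ is $h'p^s=h$. We have $\chi(G)=\chi(I)=1+p^n\Z_p$, so $\ker V^n$ is generated over $K$ by a rational point $y$ of order $p^n$. It lies in the formal group $\Gamma$ of $E^{(p^n)}$.

Let $\tau$ act on $\overline k[[t]]$ by the $q$-th power map on coefficients. The map $\tau-1$ is surjective on $\Gamma(t\overline k[[t]])$, because it is surjective on each graded piece $\overline k$. Choose $x$ with $\tau x=x+y$. Then $\tau^ix=x+iy$, so $x$ generates the unramified extension of $K$ of degree $p^n$. The point $P=V^nx$ is fixed by $\tau$, so $P\in E(K)$.

There is a principally polarised abelian surface $A_1$ with abelian part $E$, lattice $\Z$ and $\lambda(1)=P$. Indeed, by Mumford's construction \cite[Chapter III]{FC}, it suffices to give a nonzero element of the fibre of the Poincar\'e bundle at $(P,P)$ over $K$ that satisfies the positivity condition. We can achieve this by scaling by a power of $t$. Let $A$ be the product of $A_1$ and $r-1$ Tate curves. By Lemma \ref{kummer}, $p^{s+1}$ divides $f(A)$. By part (2), they are equal.
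\end{proof}

\begin{rem}
In the last example $k_E=k$, while $k_A\neq k$. So the total ramification asserted in \cite[Lemma 5.4]{B24} needs an additional hypothesis, such as $\chi\not\equiv1\bmod p$. The finiteness statement deduced from it is not affected.
\end{rem}

\subsection{The image of the representation}
Suppose that $B=E$, and keep the integer $a$ defined above. It satisfies $p^a\leq ph/(p-1)$. Since $E_0(k)$ has order prime to $p$, the $p$-adic completion of $E(K)$ is $\widehat E(tR)$. So $\lambda$ induces a $\Z_p$-linear map $\lambda:M_p\to\widehat E(tR)$. For $P\in\widehat E(tR)$, put
$$\nu(P)=\sup\{n:P\in V^n\widehat E^{(p^n)}(tR)\}.$$
With the convention $p^\infty=0$, define
$$U^*=\{u\in\Hom(M_p,T(E)):\ u(\ell)\in p^{\nu(\lambda(\ell))}T(E)\text{ for all }\ell\in M_p\}.$$

\begin{prop}\label{image}
We have $\nu(P)\leq2\log_pv(P)+1$ for $P\neq0$, and
$$p^aU^*\subset U\subset U^*,\qquad \dim\rho_A(G)=1+\rank_{\Z_p}\lambda(M_p).$$
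If $(p-1)\nmid h$, then $\rho_A(G)=U^*\rtimes\chi(G)$ and $\rho_A(I)=U^*\rtimes\chi(I)$ for a suitable splitting of the $\Z_p$-module $T(A)$.
\end{prop}
\begin{proof}
Let $P=V^nx$ and $x_j=V^{n-j}x$. The series $V:\widehat E^{(p^{j+1})}\to\widehat E^{(p^j)}$ has no terms of degree less than $p$ modulo $t^{p^j}$. So $v(x_j)\geq\min(p\,v(x_{j+1}),p^j)$, and descending induction gives $v(x_j)\geq\min(p^{n-j},p^j)$. As $V$ does not decrease valuations, $v(P)\geq p^{\lfloor n/2\rfloor}$. This bounds $\nu(P)$.

For the inclusions we use the usual argument of Kummer theory, as in \cite{ribet}. For $\ell\in M_p$, let $\delta(\ell)\in H^1(G,T(E))$ be its coboundary. Its restriction to $\ker\chi$ is a homomorphism with image $U(\ell)=\{u(\ell):u\in U\}$. By Lemma \ref{kummer}, $\delta(\ell)$ vanishes modulo $p^n$ if and only if $\nu(\lambda(\ell))\geq n$. This gives $U\subset U^*$.

Conversely, suppose that $U(\ell)\subset p^nT(E)$. Then $\delta(\ell)\bmod p^n$ is inflated from $H^1(\chi(G),T(E)/p^n)$, which is killed by $p^a$ by Sah's lemma. So $\nu(\lambda(p^a\ell))\geq n$. It follows that $p^au(\ell)\in U(\ell)$ for all $u\in U^*$ and all $\ell$. Taking $\ell$ in a basis adapted to the elementary divisors of $U$, we get $p^aU^*\subset U$. The same statements, with the bound on $\nu$, show that $U(\ell)=0$ exactly when $\lambda(\ell)$ is torsion. This gives the dimension.

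If $(p-1)\nmid h$, then by \eqref{divides} there is $\sigma\in I$ with $\chi(\sigma)-1$ a unit. So $a=0$ and $T(A)=T(E)\oplus\ker(\sigma-1)$. For $\gamma=\left(\begin{smallmatrix}x&u\\0&1\end{smallmatrix}\right)\in\rho_A(G)$, the commutator of $\rho_A(\sigma)$ and $\gamma$ is $(\chi(\sigma)-1)u\in U\cap\rho_A(I)$. Hence $u\in U\cap\rho_A(I)$, and the last assertion follows.
\end{proof}

\section{Abelian varieties with bad reduction in every dimension}\label{secGeneral}
Put $T=T(B)$. Let $\varepsilon:\Z_p[G]\to\Z_p$ be the augmentation, and let $\mathfrak a_n\subset\Z_p[G]$ be the annihilator of $T/p^n$. Let $\beta$ be the least positive integer with $(p-1)p^{\beta-1}\geq bh$. If $h\geq1$, then $p^\beta\leq2pbh$.

\begin{prop}\label{eisenstein}
Suppose that $B_0$ has $p$-rank zero. If $\varepsilon(\mathfrak a_n)\subset p^n\Z_p$, then $n\leq b^2\beta$.
\end{prop}
\begin{proof}
\emph{A flat model of $\Z/p^n$.} Let $1\leq j\leq n$. Since $p^{n-j}\mathfrak a_j\subset\mathfrak a_n$, we have $\varepsilon(\mathfrak a_j)\subset p^j\Z_p$. So $\varepsilon$ induces a $G$-invariant surjection onto $\Z/p^j$ from
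$$N_j=\Z_p[G]/\mathfrak a_j\subset\End(T/p^j)\simeq(T/p^j)^b,$$
where $G$ acts by left multiplication. Let $N_j'$ be its kernel.

Put $Y=B^b$. Let $\mathcal N_j'\subset\mathcal N_j$ be the schematic closures of $N_j'\subset N_j$ in $\ker(V^j:Y^{(p^j)}\to Y)$, and let $Q_j=\mathcal N_j/\mathcal N_j'$. This is a finite flat group scheme over $R$ with generic fibre $\Z/p^j$. It is connected, because $B_0$ has $p$-rank zero. We view $\cO(Q_j)$ as a subring of $\Maps(\Z/p^j,R)$. The map $V^{n-j}$ induces $Q_n\to Q_j$, which is reduction modulo $p^j$ on the generic fibre. Thus $\cO(Q_j)\subset\cO(Q_n)$.

\emph{Highly divisible functions are regular.} The isogeny $V^j$ factors as
$$Y^{(p^j)}\rightarrow Y^{(p^j)}/\mathcal N_j'\rightarrow Y^{(p^j)}/\mathcal N_j\rightarrow Y,$$
and $Q_j$ is the kernel of the middle map. The determinant of $V^j$ on Lie algebras has valuation
$$d_j=bh\,\frac{p^j-1}{p-1}<p^{\beta+j-1}.$$
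So $\cO(Q_j)$ is a complete intersection over $R$ whose Jacobian determinant divides $t^{d_j}$. For a finite flat complete intersection, the dual for the trace form is generated by the inverse of the Jacobian determinant \cite[Appendix]{MR}. This dual contains the normalisation. Hence
\begin{equation}\label{conductor}
t^{d_j}\Maps(\Z/p^j,R)\subset\cO(Q_j)\subset\cO(Q_n).
\end{equation}

\emph{The special fibre is killed by $F^\beta$.} Every $R$-point of $Q_n$ is zero modulo $t$, and multiplication by $p^j$ factors through $F^j$. So two points $i,i'\in\Z/p^n$ with $i\equiv i'\bmod p^j$ agree in $Q_n(R/t^{p^j})$. For $x$ in the augmentation ideal of $\cO(Q_n)$ and $0\leq j\leq n$, this says that
$$v(x(i)-x(i'))\geq p^j\qquad\text{whenever } i\equiv i'\bmod p^j.$$
(Functions with such an estimate are called super-H\"older in \cite{BR}.) Put $z=x^{p^\beta}$. Let $z_j(i)$ be the value of $z$ at the least non-negative residue of $i$ modulo $p^j$, so that $z_0=0$ and $z_n=z$. The function $z_j-z_{j-1}$ factors through $\Z/p^j$, and its values have valuation at least $p^{\beta+j-1}\geq d_j+1$. By \eqref{conductor} it lies in $t\cO(Q_n)$. Summing over $j$ gives $x^{p^\beta}\in t\cO(Q_n)$.

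Thus the special fibre of $Q_n$ lies in the kernel of $F^\beta$ on an abelian variety of dimension $b^2$. Comparing orders gives $p^n\leq p^{b^2\beta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Lemma \ref{relative}, $\Gal(k_A/k_B)$ is a procyclic pro-$p$ group. Suppose first that $B_0$ has positive $p$-rank. Then $\varprojlim B_0[p^n](\overline k)$ is a nonzero unramified quotient of $T$. The eigenvalues of Frobenius on it have complex absolute value $\sqrt q$, so Frobenius has infinite order. An infinite procyclic $p$-adic Lie group has $\Z_p$ as a quotient. Hence $k_B$ contains the $\Z_p$-extension of $k$, and $k_A=k_B$.

Now suppose that the $p$-rank is zero, and put $n=b^2\beta+1$. By Proposition \ref{eisenstein}, there is $\theta\in\mathfrak a_n$ such that $\varepsilon(\theta)$ has $p$-adic valuation $\mu<n$. Let $P(X)=X^b+a_1X^{b-1}+\dots+a_b$ be the characteristic polynomial of $\theta$ on $T$. Then $p^{in}$ divides $a_i$, so $\varepsilon(P(\theta))=P(\varepsilon(\theta))$ has valuation exactly $b\mu\leq b^3\beta$.

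By the Cayley-Hamilton theorem, $P(\theta)$ kills $T$, and hence every subquotient of $T^r$. On the subquotient $\Gal(k_A/k_B)$ it acts as $\varepsilon(P(\theta))$. So $[k_A:k_B]$ divides $p^{b^3\beta}\leq(2pbh)^{b^3}$.
\end{proof}

\section{Unbounded index for good supersingular reduction}\label{secUnbounded}
\subsection{Formal group laws}
We recall two facts from \cite[Appendix A2]{ravenel}.
\begin{enumerate}
\item The universal $p$-typical law in characteristic $p$ is defined over $\F_p[w_1,w_2,\dots]$. With Araki's generators, $[p](x)$ is the formal sum of the terms $w_ix^{p^i}$. If $w_i$ is given weight $p^i-1$, then the coefficient of $x^jy^l$ in the law is homogeneous of weight $j+l-1$.
\item Every one dimensional commutative law over an $\F_p$-algebra is functorially isomorphic to a $p$-typical one. The parameter $w_i$ of the latter is a universal polynomial in the coefficients of total degree at most $p^i$ of the original law.
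\end{enumerate}
By (1), the group scheme $\Gamma[F^n]=\Spec R[x]/(x^{p^n})$ of a $p$-typical law $\Gamma$ depends only on $w_1,\dots,w_n$. Indeed, it involves only coefficients of weight at most $2p^n-3<p^{n+1}-1$.

If $\Gamma$ has height one over $K$, let $\chi_\Gamma$ be the character of $G$ on $\Hom_{K^{\sep}}(\Gamma,\widehat\bbG_m)\simeq\Z_p$. Modulo $p^n$, this is the character of the Cartier dual of $\Gamma[F^n]_K$. For an elliptic curve $E$ this dual is $\ker V^n$, so $\chi_{\widehat E}=\rho_E$.

\subsection{The construction}
Let $E_0$ be a supersingular elliptic curve over $k$. Let $E_1$ be its universal deformation over $R$, and write $\chi_1=\rho_{E_1}$. Fix $m\geq1$ and put $n=2m$. Let $\eta$ be the unramified character of $G$ sending Frobenius to $1+p^m$.

\begin{prop}\label{pair}
There is a deformation $E_2$ of $E_0$ over $R$ with $h(E_2)=1$ whose character $\chi_2$ has the following properties.
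\begin{enumerate}
\item We have $\chi_2\equiv\chi_1\eta\bmod p^{n}$.
\item There is $\sigma\in I$ with $\chi_1(\sigma)=1$ and $\chi_2(\sigma)\not\equiv1\bmod p^{n+1}$.
\end{enumerate}
\end{prop}
\begin{proof}
Twist the connected $p$-divisible group $E_1[p^\infty]$ over $R$ by the \'etale local system $\eta^{-1}$, and let $\Gamma$ be the corresponding formal group \cite[Proposition 1]{tate}. Then $\chi_\Gamma=\chi_1\eta$, and $\Gamma$ becomes isomorphic to $\widehat E_1$ over $\overline k[[t]]$.

Since $\eta\equiv1\bmod p^m$, there is an isomorphism $\Gamma_k[p^m]\simeq\widehat E_0[p^m]$ over $k$. Both formal groups have height two, so both sides are the kernels of $F^n$. Choose coordinates on $\Gamma_k$ and $\widehat E_0$ that correspond under this isomorphism, and lift the first one to $\Gamma$. The two laws over $k$ agree modulo $(x^{p^n},y^{p^n})$, and therefore in all total degrees at most $p^n$.

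Let $w_i\in R$ and $w_i^0\in k$ be the parameters of the $p$-typical laws attached to $\Gamma$ and $\widehat E_0$. By fact (2), $w_i\equiv w_i^0\bmod t$ for $i\leq n$. Also $v(w_1)=1$. For $\epsilon\in tR$, let $\Gamma^{\epsilon}$ be the $p$-typical law with parameters
$$(w_1,\ \dots,\ w_n,\ w^0_{n+1}+\epsilon,\ w^0_{n+2},\ w^0_{n+3},\ \dots).$$
Its special fibre is isomorphic to $\widehat E_0$. By the Serre-Tate theorem \cite[Theorem 2.9.1]{KM}, it is the formal group of a deformation of $E_0$ over $R$. The Hasse invariant of this deformation has valuation $v(w_1)=1$. Moreover $\Gamma^{\epsilon}[F^n]\simeq\Gamma[F^n]$, so
$$\chi_{\Gamma^{\epsilon}}\equiv\chi_1\eta\,(1+p^n\psi_\epsilon)\bmod p^{n+1}$$
for a homomorphism $\psi_\epsilon:G\to\F_p$. Thus (1) holds for every $\epsilon$.

We now choose $\epsilon$ so that (2) holds. The groups $\Gamma^0$ and $\Gamma^{\epsilon}$ have the same kernel of $F^n$. Over $K^{\sep}$ both are isomorphic to $\widehat\bbG_m$, and every automorphism of $\mu_{p^n}$ lifts to $\widehat\bbG_m$. So there is an isomorphism $\phi:\Gamma^0\to\Gamma^{\epsilon}$ over $K^{\sep}$ of the form $\phi(x)=x+zx^{p^n}+\cdots$. Comparing the coefficients of $x^{p^{n+1}}$ in $\phi\circ[p]=[p]\circ\phi$ gives
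$$w_1^{p^n}z-w_1z^p=\epsilon.$$
Put $N=1+p+\dots+p^n$ and $z=w_1^{N-p^n}y$. The equation becomes $y-y^p=\epsilon w_1^{-N}$.

If $\psi_\epsilon(\sigma)=\psi_0(\sigma)$, then $\sigma(\phi)$ and $\phi$ agree on the kernel of $F^{n+1}$, so $\sigma$ fixes $y$. Take $\epsilon=w_1^{N-i}$, with $0<i<N$ and $p\nmid i$. Then $\psi_\epsilon-\psi_0$ is a nonzero multiple of the Artin-Schreier character of $y-y^p=w_1^{-i}$, which has ramification break $i$. Since $N\geq7$, there are at least three such $i$, and the resulting characters are linearly independent on $I$. The homomorphisms $I\to\F_p$ that factor through $\chi_1$ form a space of dimension at most two. So for some $\epsilon$, possibly zero, $\psi_\epsilon$ is nontrivial on $I\cap\ker\chi_1$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Put $H_j=\{(x,y)\in\Z_p^\times\times\Z_p^\times:x\equiv y\bmod p^j\}$. By Proposition \ref{pair}(1), the image of $I$ under $(\chi_1,\chi_2)$ lies in $H_{2m}$. It surjects onto the first factor by Theorem \ref{igusa}. It contains $\{1\}\times(1+p^{2m}\Z_p)$ by Proposition \ref{pair}(2); this holds for $p=2$ as well, since $2m\geq2$. So it equals $H_{2m}$. Also $1+p^m$ generates $(1+p^m\Z_p)/(1+p^{2m}\Z_p)$. Therefore
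$$\rho_{E_1\times E_2}(I)=H_{2m}\qquad\text{and}\qquad\rho_{E_1\times E_2}(G)=H_m,$$
and the index is $p^m$. Take for $A$ the product of $B=E_1^{b-1}\times E_2$ and $r$ Tate curves.
\end{proof}

\begin{rem}
The phenomenon is not confined to products. The principally polarised deformations of $E_0^b$ over $R$ are parametrised by $(tR)^{b(b+1)/2}$. Near $B$, the valuation of the Hasse invariant is constant, and so is the Galois module $\ker V^{2m}$, by Krasner's lemma. So $p^m$ divides the index on a neighbourhood of $B$. The generic principally polarised abelian variety has endomorphism ring $\Z$, so the deformations with extra endomorphisms lie on countably many proper analytic subsets. By Baire's theorem, the neighbourhood contains a point $B'$ with $\End(B'_{\overline K})=\Z$.
\end{rem}

\section{Inertia controls Frobenius to half precision}\label{secHalf}
Let $B$ and $c$ be as in Theorem \ref{thmD}, and put $h=h(B)$, so that $p^{c+1}>3h$. We work over $\breve R=\overline k[[t]]$, whose fraction field has absolute Galois group $I$. Let $\mathcal C=\ker(V^n:B^{(p^n)}\to B)$, and let $\tau\in G$ be a lift of Frobenius. A subscript $0$ denotes the special fibre.

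\subsection{Flat models of the kernel of Verschiebung}
The first lemma plays the part that Raynaud's uniqueness theorem for flat models \cite{raynaud} plays in mixed characteristic.

\begin{lem}\label{models}
Let $Q\to\mathcal C$ be a homomorphism of finite flat commutative group schemes over $\breve R$ that is an isomorphism on generic fibres. Then the kernel of $Q_0\to\mathcal C_0$ has order at most $p^{bc}$.
\end{lem}
\begin{proof}
Let $X$ be the dual of $B$. The Hasse invariant is the determinant of the map from the sum of the Hodge and conjugate subbundles to $H^1_{\mathrm{dR}}$. This description is self-dual, so $h(X)=h$. Cartier duality gives a generic isomorphism $\pi:X[F^n]\to Q^\vee$. Let $N=\ker\pi_0$. It has the same order as $\ker(Q_0\to\mathcal C_0)$, so it suffices to show that $V^c$ kills a Frobenius twist of $N$.

Choose coordinates $x_1,\dots,x_b$ on $\widehat X$. They induce coordinates on all $\widehat X^{(p^j)}$. Since $\pi$ is a generic isomorphism, there is $e\geq0$ such that each $t^ex_i$ comes from the augmentation ideal of $\cO(Q^\vee)$. Fix $m>c$ so large that
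\begin{equation}\label{largem}
p^m-e>3hp^{m-c-1}.
\end{equation}
Put $S=\cO(N^{(p^m)})\otimes_{\overline k}\breve R$. Let $y\in X^{(p^m)}[F^n](S)$ be the point whose coordinates are the restrictions of the $x_i$ to $N^{(p^m)}$. The coefficients of $\pi^{(p^m)}$ are $p^m$-th powers, and so are constant modulo $t^{p^m}$. Hence $\pi^{(p^m)}(y)\equiv0\bmod t^{p^m}$. Verschiebung is functorial, so $\pi(V^my)\equiv0\bmod t^{p^m}$. Writing $y_j=V^{m-j}y$, we obtain
$$y_0\equiv0\bmod t^{p^m-e}.$$

We now undo the Verschiebungs one at a time. Let $\Phi$ be the power series of $V:\widehat X^{(p^{j+1})}\to\widehat X^{(p^j)}$. Let $L$ be its linear part and $d=v(\det L)=hp^j$. The series $\Psi(x)=t^{-d}L^{-1}\Phi(t^dx)$ has integral coefficients and linear part the identity, so its inverse has integral coefficients too. The coordinates of $y_{j+1}$ are nilpotent, so in $S[1/t]$ we have
$$t^{-d}y_{j+1}=\Psi^{-1}(t^{-d}L^{-1}y_j).$$
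Therefore, if $y_j\equiv0\bmod t^w$ with $w\geq2d$, then $y_{j+1}\equiv0\bmod t^{w-d}$.

Put $\omega_j=p^m-e-h(p^j-1)/(p-1)$. By \eqref{largem}, $\omega_j>2hp^j$ for $j\leq m-c-1$. By induction, $y_j\equiv0\bmod t^{\omega_j}$ for $j\leq m-c$. As $\omega_{m-c}>0$, we get $V^cy\equiv0\bmod t$. So $N^{(p^m)}$ lies in the kernel of $V^c$ on $X_0^{(p^m)}$, which has order $p^{bc}$.
\end{proof}

\subsection{The supersingular fibre}
\begin{lem}\label{supersingular}
Let $Y$ be an abelian variety of dimension $d$ over $k$ whose Frobenius endomorphism is an integer.
\begin{enumerate}
\item Every finite subgroup scheme $N\subset Y_{\overline k}[p^\infty]$ satisfies $p^{2d}\tau(N)\subset N$.
\item For $j\geq0$, multiplication by $p^{j+2d}$ on $Y$ factors through $F^{2j}$.
\end{enumerate}
\end{lem}
\begin{proof}
On the contravariant isocrystal of $Y_{\overline k}$, the operator $\Theta=p^{-1}F^2$ has slope zero. Let $L$ be any Dieudonn\'e lattice. By \cite[Proposition 2.17]{RZ}, the lattice $L^+=L+\Theta L+\dots+\Theta^{2d-1}L$ satisfies $\Theta L^+=L^+$. Since $p^{2d}L^+\subset L$, we get
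$$p^{2d}L\subset\Theta^i(p^{2d}L^+)\subset\Theta^iL\qquad\text{for all }i\in\Z.$$
The Frobenius endomorphism is $\pm\sqrt q$, so $\tau$ acts on the isocrystal as a power of $\Theta$, up to sign. We obtain (1) by taking for $L$ the Dieudonn\'e module of $Y_{\overline k}/N$, and (2) by taking that of $Y_{\overline k}$.
\end{proof}

\begin{lem}\label{small}
Let $x$ be a point of $\mathcal C$ over a finite extension of $\breve R$ that is a discrete valuation ring. If $x\equiv0\bmod t$, then $x$ is killed by $p^{\lceil n/2\rceil+2b+c+1}$.
\end{lem}
\begin{proof}
Modulo $t^{p^n}$, the abelian scheme $B^{(p^n)}$ is constant with fibre $B_0^{(p^n)}$. By Lemma \ref{supersingular}(2), the point $p^{\lceil n/2\rceil+2b}x$ is zero modulo $t^{p^n}$. Multiply it by $p^{c+1}$, which factors through $F^{c+1}$. We get a point $x'$ of $\mathcal C$ whose coordinates have least valuation $w\geq p^{n+c+1}$.

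The linear part of $V^n$ has determinant of valuation $d=h(p^n-1)/(p-1)<w$. If $x'\neq0$, then the linear term of $V^nx'$ has a coordinate of valuation at most $w+d$, while the higher terms have valuation at least $2w$. This contradicts $V^nx'=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\alpha$ commute with $I$, and put $\alpha'=\tau\alpha\tau^{-1}$. Both are endomorphisms of the generic fibre of $\mathcal C$ over $\breve R$. Let $Q,Q'\subset\mathcal C^2$ be the closures of their graphs, so that $Q'_0=\tau(Q_0)$. Let $Q''\subset\mathcal C^3$ be the closure of the graph of $(\alpha,\alpha')$.

Let $(x,y,z)$ be a point of $Q''_0$ with values in any $\overline k$-algebra. Then $(x,y)\in Q_0$ and $(x,z)\in Q'_0$. Lemma \ref{supersingular}(1), applied to $(B_0^{(p^n)})^2$, gives $p^{4b}(x,z)\in Q_0$. So $(0,p^{4b}(y-z))$ lies in the kernel of the first projection $Q_0\to\mathcal C_0$. By Lemma \ref{models}, $p^{4b+bc}(y-z)=0$.

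Consequently every point in the image of $p^{4b+bc}(\alpha-\alpha')$ is zero modulo $t$. By Lemma \ref{small}, $\alpha-\alpha'$ is killed by $p^{\lceil n/2\rceil+C}$, since $6b+bc+c+1\leq C$. So $\alpha$ commutes with $\tau$ modulo $p^{\lfloor n/2\rfloor-C}$. As $\tau$ and $I$ generate $G$ topologically, this proves the first assertion.

For the second, take $B=E_1^{b-1}\times E_2$ as in Section \ref{secUnbounded}, with $k$ and $E_0$ chosen so that the Frobenius endomorphism is an integer. Let $n=2m$. Let $\alpha$ map $T(E_2)/p^n$ isomorphically onto one factor $T(E_1)/p^n$, and let it vanish on the other factors. It commutes with $I$, but it does not commute with $\tau$ modulo $p^{m+1}$. Here $h(B)=b$ for every $m$.
\end{proof}

\section{K3 surfaces and reductions of Hecke orbits}\label{secK3}
We use two facts about the Kuga-Satake construction from \cite[Corollary 8.3 and Section 10]{B24}. For type II reduction, the abelian part of the ordinary abelian variety $\KS(X)$ is isogenous to a power of $E$, and $E_0$ is ordinary or supersingular according to the type. Also, $\rho_X$ factors through the image of $\rho_{\KS(X)}$.

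\begin{proof}[Proof of Theorem \ref{thmK3}]
Apply Theorem \ref{thmA} to $\KS(X)$. In the ordinary case $\rho_{\KS(X)}$ is unramified, and hence so is $\rho_X$. In the supersingular case $f(X)$ divides $f(\KS(X))\in S(h)$, and $S(h)$ is closed under taking divisors.
\end{proof}

\begin{rem}
The moduli space of principally polarised abelian surfaces is the case $n=3$. There $\rho_X$ is the conjugation action of $\rho_A$ on endomorphisms of trace zero. With bad reduction, $\rho_A(G)$ contains no nontrivial scalar, so $f(X)=f(A)$. Thus every element of $S(h)$ occurs in signature $(3,2)$.

Theorem \ref{thmK3} has no analogue for good reduction. For $p$ odd, let $X$ be the Kummer surface of the product $E_1\times E_2$ of Section \ref{secUnbounded}. It has good supersingular reduction, and its Hasse invariant has valuation two. The representation $\rho_X\otimes\Q_p$ contains $\chi_2/\chi_1$, so $p^m$ divides $f(X)$.
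\end{rem}

Finally, the argument of \cite{KLSS} and \cite[Corollary 10.2]{B24} for Hecke orbits now gives an explicit field of definition.

\begin{cor}
Let $A$ be as in Theorem \ref{thmA}(2), for instance the Kuga-Satake variety of a K3 surface with type II supersingular reduction. The semi-abelian reductions of all quotients of $A_{\overline K}$ by finite subgroup schemes of $p$-power order are defined over a single extension of $\F_q$ of degree at most $ph/(p-1)$.
\end{cor}
\begin{proof}
Let $L$ be the perfection of the field cut out by $\rho_A$. Its residue field is $k_A$. Since $A$ is isogenous to its dual, $A[p^\infty]$ becomes isomorphic to $(\Q_p/\Z_p)^g\times\mu_{p^\infty}^g$ over $L$. So each quotient is defined over a finite extension of $K$ inside $L$, over which it is semi-stable. Its reduction is defined over $k_A$, and $[k_A:k]\leq ph/(p-1)$.
\end{proof}

\begin{thebibliography}{KLSS21}

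\bibitem[BR22]{BR} L. Berger and S. Rozensztajn, \emph{Decompletion of cyclotomic perfectoid fields in positive characteristic}, Ann. H. Lebesgue \textbf{5} (2022).

\bibitem[Bha24]{B24} T. Bhatnagar, \emph{Monodromy results for abelian surfaces and K3 surfaces with bad reduction}, arXiv:2411.16865.

\bibitem[Bha26]{B26} T. Bhatnagar, \emph{Local monodromy of unit root F-isocrystals from Shimura varieties}, arXiv:2607.10054.

\bibitem[BL91]{BL} S. Bosch and W. L\"utkebohmert, \emph{Degenerating abelian varieties}, Topology \textbf{30} (1991).

\bibitem[Cha00]{chai} C.-L. Chai, \emph{Local monodromy for deformations of one dimensional formal groups}, J. Reine Angew. Math. \textbf{524} (2000).

\bibitem[FC90]{FC} G. Faltings and C.-L. Chai, \emph{Degeneration of abelian varieties}, Springer, 1990.

\bibitem[Gro79]{gross} B. H. Gross, \emph{Ramification in $p$-adic Lie extensions}, Ast\'erisque \textbf{65} (1979).

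\bibitem[Igu68]{igusa} J. Igusa, \emph{On the algebraic theory of elliptic modular functions}, J. Math. Soc. Japan \textbf{20} (1968).

\bibitem[Kat73]{katz} N. M. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973.

\bibitem[KM85]{KM} N. M. Katz and B. Mazur, \emph{Arithmetic moduli of elliptic curves}, Ann. of Math. Studies \textbf{108}, Princeton, 1985.

\bibitem[KLSS21]{KLSS} M. Kisin, Y. H. J. Lam, A. N. Shankar and P. Srinivasan, \emph{Finiteness of reductions of Hecke orbits}, arXiv:2109.05147.

\bibitem[MR70]{MR} B. Mazur and L. Roberts, \emph{Local Euler characteristics}, Invent. Math. \textbf{9} (1970).

\bibitem[RZ96]{RZ} M. Rapoport and Th. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Studies \textbf{141}, Princeton, 1996.

\bibitem[Rav86]{ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, Academic Press, 1986.

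\bibitem[Ray74]{raynaud} M. Raynaud, \emph{Sch\'emas en groupes de type $(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974).

\bibitem[Rib79]{ribet} K. A. Ribet, \emph{Kummer theory on extensions of abelian varieties by tori}, Duke Math. J. \textbf{46} (1979).

\bibitem[Tat67]{tate} J. Tate, \emph{$p$-divisible groups}, Proceedings of a Conference on Local Fields (Driebergen, 1966), Springer, 1967.

\bibitem[Ulm91]{ulmer} D. Ulmer, \emph{$p$-descent in characteristic $p$}, Duke Math. J. \textbf{62} (1991).

\end{thebibliography}

\end{document}
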